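\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Pell equations and $k$--generalized Fibonacci numbers]
{A Shorter Proof of a Theorem of Ddamulira and Luca on Pell Equations
and $k$--Generalized Fibonacci Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $k\ge 4$, Ddamulira and Luca showed that, outside two parametric
families, at most one $x$--coordinate of the Pell equation $x^2-dy^2=\pm1$ is a
$k$--generalized Fibonacci number. We give a much shorter argument. After
rescaling, the two sequences obey recurrences of the same shape, and one
elementary estimate for such recurrences produces both families. Like the
original proof, ours ends with a finite computer verification. We need it on a
smaller range, but we take it from the original paper and have not repeated it.
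\end{abstract}

\maketitle

\section{Introduction}

Fix a square-free integer $d\ge2$, and let $(x_1,y_1)$ be the least solution in
positive integers of
\begin{equation}\label{pell}
x^2-dy^2=\pm1.
\end{equation}
The positive solutions are the pairs $(x_n,y_n)$ given by
$x_n+y_n\sqrt d=(x_1+y_1\sqrt d)^n$ with $n\ge1$. For $k\ge2$, the
$k$--generalized Fibonacci numbers are defined by
$F^{(k)}_{2-k}=\dots=F^{(k)}_0=0$, $F^{(k)}_1=1$ and
\[
F^{(k)}_m=F^{(k)}_{m-1}+\dots+F^{(k)}_{m-k}\qquad(m\ge2).
\]

The values of $d$ for which two of the $x_n$ belong to this sequence were found
by Luca and Togb\'e \cite{LT} for $k=2$, and by Luca, Montejano, Szalay and
Togb\'e \cite{LMST} for $k=3$. Ddamulira and Luca \cite{DL} settled all $k\ge4$.
Theirs is the only proof that we know of, and the aim of this paper is to
simplify it.

We keep the outline of \cite{DL}. The small linear form, the elimination of the
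Pell unit, the comparison of this unit with $2$ for large $k$, the idea of
matching two expansions around a power of $2$, and the final reduction all come
from there. We make three changes.
\begin{itemize}
\item Lemma \ref{lem:exp} expands both sequences at once. It leads to the two
families in about a page, with no separate treatment of the indices $4$ and
$\ge5$. This replaces Section 8 of \cite{DL}, together with the expansions of
Cooper--Howard and G\'omez--Luca used there.
\item We bound $n$ in terms of $k$ from a single equation $x_n=F^{(k)}_m$. This
is the device by which Peth\H o \cite{P} and Shorey and Stewart \cite{SS} bound
the exponent of a perfect power in a recurrence sequence. It removes the
two-logarithm estimate and the chain of bounds in Section 6 of \cite{DL}.
\item A parity remark replaces the theorems of Carmichael and Ljunggren.
\end{itemize}

\section{Main Result}

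Write $\epsilon:=x_1^2-dy_1^2$.

\begin{thm}[Ddamulira, Luca]\label{main}
Let $k\ge4$ and let $d\ge2$ be square-free. Suppose that
\begin{equation}\label{two}
x_{n_1}=F^{(k)}_{m_1}\qquad\text{and}\qquad x_{n_2}=F^{(k)}_{m_2},
\end{equation}
where $n_2>n_1\ge1$ and $m_2>m_1\ge2$. Then $\epsilon=1$, $n_1=1$, and one of
the following holds:
\begin{itemize}
\item[(i)] $n_2=2$, $m_1=(k+3)/2$ and $m_2=k+2$;
\item[(ii)] $n_2=3$ and, for some integer $a\ge1$,
\[
k=3\cdot2^{a+1}+3a-5,\quad m_1=3\cdot2^a+a-1,\quad m_2=9\cdot2^a+3a-5.
\]
\end{itemize}
\end{thm}

Sections \ref{sec:prelim}--\ref{sec:nonzero} use no computer and no result of
\cite{DL}. They prove the theorem outright when $k\ge10^9$, and when $k>220$ and
$m_1>201$. Section \ref{sec:comp} deduces all remaining cases from three finite
numerical statements, (C1)--(C3).

These three statements are not proved here. They correspond to parts of the
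machine computations reported in \cite{DL}, which we have not rerun, and in two
places that report must be read with corrections. Subsection \ref{sub:status}
gives the details and a test program. Thus it is the argument that we simplify;
for the full theorem we still depend on the computation.

\section{Preliminary Results}\label{sec:prelim}

From now on $k\ge4$ and $F_m:=F^{(k)}_m$. We write $h$ for the absolute
logarithmic height and $\|\cdot\|$ for the distance to the nearest integer.

\subsection{$k$--generalized Fibonacci numbers}

The definition gives
\begin{equation}\label{recF}
F_m=2^{m-2}\quad(2\le m\le k+1),\qquad F_m=2F_{m-1}-F_{m-k-1}\quad(m\ge3).
\end{equation}
The polynomial $z^k-z^{k-1}-\dots-1$ is irreducible. It has a real root
$\alpha\in(2-2^{1-k},2)$, and its other roots lie in $|z|<1$ (see \cite{DD,W}).
As $\alpha$ increases with $k$, we have $\alpha>1.927$. Moreover
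$\alpha^k=1/(2-\alpha)>2^{k-1}$, and by induction
\begin{equation}\label{lower}
F_m\ge\alpha^{m-2}\qquad(m\ge2).
\end{equation}
Put
\[
g(z):=\frac{2(z-1)}{(k+1)z-2k},\qquad\beta:=g(\alpha),\qquad
\chi:=\frac{\log\beta}{\log\alpha}.
\]
Dresden and Du \cite{DD} proved that
\begin{equation}\label{binet}
|2F_m-\beta\alpha^{m-1}|<1\qquad(m\ge1).
\end{equation}

\begin{lem}\label{lem:beta}
The number $\beta$ is not a unit, $h(\beta)\le2\log k$, and
\[
\frac{k-1}{2\alpha^k}<\log\beta<\frac{2k}{2^k}.
\]
\end{lem}

\begin{proof}
We use the identity
\[
\frac1{g(z)}=\frac{k+1}2+\frac{k-1}{2(1-z)}.
\]
At $z=\alpha$ it shows that $v:=1-1/\beta$ equals $(k-1)/(2(\alpha-1)\alpha^k)$.
Hence $(k-1)/(2\alpha^k)<v<1.1(k-1)2^{-k}<1/4$, and the bounds for $\log\beta$
follow from $v<\log\beta<v/(1-v)$. Also $1<\beta<4/3$.

For $|z|<1$ the identity gives $\operatorname{Re}(1/g(z))>2$. So the other
conjugates of $\beta$ have modulus less than $1/2$, and the norm of $\beta$ has
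modulus less than $1$. Finally, $\beta$ is a quotient of two algebraic integers
whose conjugates all have modulus at most $3k+1\le k^2$, which bounds its height.
\end{proof}

\subsection{Linear forms in logarithms}

The first result is Theorem 2.1 of \cite{M} for three real logarithms, with the
constant rounded up; see also \cite[Theorem 3.1]{MV}. The weights in the
condition on $B$ are essential for us.

\begin{thm}[Matveev]\label{matveev}
Let $\gamma_1,\gamma_2,\gamma_3>1$ be multiplicatively independent elements of a
real number field of degree at most $D$, and let $b_1,b_2,b_3$ be nonzero
integers. Suppose that $A_j\ge\max\{Dh(\gamma_j),\log\gamma_j\}$ and
$B\ge|b_j|A_j/A_1$ for $j=1,2,3$. Then
\[
\log\Bigl|\sum_{j=1}^3b_j\log\gamma_j\Bigr|>-6.5\cdot10^8\,D^2A_1A_2A_3\,C_0W_0,
\]
where $C_0:=26.25+\log(D^2\log(eD))$ and $W_0:=\log(1.5eBD\log(eD))$.
\end{thm}

The second is Corollary 2 of \cite{LMN} in degree $2$.

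\begin{thm}[Laurent, Mignotte, Nesterenko]\label{lmn}
Let $\gamma_1,\gamma_2>1$ be multiplicatively independent numbers generating a
real quadratic field, and let $b_1,b_2$ be positive integers. Suppose that
$H_j\ge\max\{h(\gamma_j),\frac12\log\gamma_j,\frac12\}$ for $j=1,2$, and put
$b':=b_1/(2H_2)+b_2/(2H_1)$. Then
\[
\log|b_1\log\gamma_1-b_2\log\gamma_2|\ge-390\,H_1H_2\max\{\log b'+0.14,\,10.5\}^2.
\]
\end{thm}

\subsection{Pell equations}

Put $\delta:=x_1+\sqrt{x_1^2-\epsilon}\ge1+\sqrt2$ and $x_0:=1$. Then
\begin{equation}\label{recx}
2x_n=\delta^n+(\epsilon/\delta)^n,\qquad x_{n+1}=2x_1x_n-\epsilon x_{n-1}
\qquad(n\ge1).
\end{equation}
In particular, $\delta^n/3<x_n<\delta^n$.

\begin{lem}\label{lem:pell}
Let $n\ge1$. Then $x_{n+1}>2x_n$. If $x_n=F_m$ with $2\le m\le k+1$, then $n=1$.
\end{lem}

\begin{proof}
The first claim follows from the recurrence by induction, because $x_1\ge2$ when
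$\epsilon=1$. The recurrence also shows that $x_n$ is odd for even $n$, and is an
odd multiple of $x_1$ for odd $n$. So for $n\ge2$ it has an odd factor greater
than $1$, and cannot equal $2^{m-2}$.
\end{proof}

Thus $m_2\ge k+2$ in \eqref{two}. Since $F_{m+1}\le2F_m$, we also have
$m_2\ge m_1+2$.

\subsection{One expansion for both sequences}

\begin{lem}\label{lem:exp}
Let $\ell\ge1$ be an integer and let $t>0$. Let $(u_j)_{j\ge0}$ be positive
numbers with
\[
u_0=2,\qquad u_1=\dots=u_\ell=1,\qquad u_j=u_{j-1}-tu_{j-\ell-1}\quad(j>\ell).
\]
For $j>\ell$, put $X_j:=(j-\ell+1)t$ and $S_j:=t^2\sum_{i=2}^{j-2\ell}i$, an empty
sum being $0$. Then
\begin{align}
u_jX_j&\le1-u_j\le X_j,\label{first}\\
u_jS_j&\le u_j-1+X_j\le S_j.\label{second}
\end{align}
\end{lem}

\begin{proof}
The sequence is nonincreasing, and summing the recurrence gives
\[
1-u_j=t\,(1+1+u_1+\dots+u_{j-\ell-1}).
\]
The bracket has $j-\ell+1$ terms, all in $[u_j,1]$, which proves \eqref{first}.
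The same identity gives $u_j-1+X_j=t\sum_{i=\ell+1}^{j-\ell-1}(1-u_i)$. Here
$u_jX_i\le1-u_i\le X_i$ by \eqref{first}, and \eqref{second} follows.
\end{proof}

By \eqref{recF} and \eqref{recx}, the lemma applies to
\begin{align}
u_j&=2F_{j+1}/2^j,&\ell&=k,&t&=2^{-k-1},\label{uF}\\
\intertext{and, if $\epsilon=1$, to}
u_j&=2x_j/(2x_1)^j,&\ell&=1,&t&=(2x_1)^{-2}.\label{ux}
\end{align}

\section{A small linear form in logarithms}

Suppose that $x_n=F_m$ with $n\ge1$ and $m\ge2$, and put
\[
\Gamma:=n\log\delta-\log\beta-(m-1)\log\alpha.
\]
By \eqref{binet} and \eqref{recx}, the numbers $\delta^n$ and $\beta\alpha^{m-1}$
both exceed $2F_m-1$, and they differ by less than $1+\delta^{-n}$. Therefore
\begin{equation}\label{gamma}
|\Gamma|<\frac{1+\delta^{-n}}{2F_m-1}<\frac{1.5}{F_m}.
\end{equation}

Let $\Gamma_1,\Gamma_2$ be the forms attached to the two equations \eqref{two},
and put
\[
N:=n_1(m_2-1)-n_2(m_1-1).
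\]
Eliminating $\log\delta$, we obtain
\begin{equation}\label{elim}
(n_2-n_1)\log\beta-N\log\alpha=n_1\Gamma_2-n_2\Gamma_1.
\end{equation}
Since $\log\alpha>0.6$, it follows that
\begin{equation}\label{chi}
|(n_2-n_1)\chi-N|<5n_2/F_{m_1}.
\end{equation}

\section{Bounding $n$ in terms of $k$}

\begin{lem}\label{lem:n}
If $x_n=F_m$ with $n\ge1$ and $m\ge2$, then $n<10^{14}k^5$.
\end{lem}

\begin{proof}
The numbers $\delta,\beta,\alpha$ are multiplicatively independent. Indeed,
$\delta$ and $\alpha$ are units while $\beta$ is not, and a nonzero power of
$\alpha$ has degree $k>2$ because $\alpha$ is larger in modulus than its other
conjugates.

Assume that $n\ge10^{14}k^5$. We apply Theorem \ref{matveev} to $\Gamma$, with
\[
D=2k,\qquad A_1=k\log\delta,\qquad A_2=4k\log k,\qquad A_3=2\log\alpha.
\]
By \eqref{lower},
\begin{equation}\label{mn}
\alpha^{m-1}\le\alpha x_n<\delta^{n+1},
\end{equation}
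so $(m-1)A_3/A_1<2(n+1)/k\le n$. Also $A_2/A_1<5\log k<n$. We may therefore take
$B=n$, and then $C_0<23\log k$ and $W_0<2\log n$.

On the other hand, \eqref{gamma} gives $|\Gamma|<4.5\,\delta^{-n}<\delta^{2-n}$.
When we compare the two bounds, the factor $\log\delta$ cancels, leaving
\[
n/\log n<7\cdot10^{11}k^4(\log k)^2.
\]
The left side is at least $10^{14}k^5/(33+5\log k)$. This is a contradiction,
since $(\log k)^2<k$ and $(\log k)^3<2k$.
\end{proof}

The inequality $10^{38}k^{12}<2^k$ holds for $k=221$, and hence for all larger
$k$. So the lemma gives
\begin{equation}\label{large}
10^{10}(kn_2)^2<2^k\qquad\text{if }k>220.
\end{equation}

\section{The case $N=0$}

This section is devoted to the following result.

\begin{lem}\label{lem:zero}
Suppose that $N=0$, and that $k>220$ or $m_1>221$. Then the conclusion of Theorem
\ref{main} holds.
\end{lem}

\subsection{We have $m_1\le k+1$}

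Assume that $m_1\ge k+2$. Then $m_1>221$ in either case, so the first inequality
in \eqref{gamma} gives $|\Gamma_j|<0.6/F_{m_j}\le0.6\,\alpha^{2-m_j}$ for $j=1,2$.
As $N=0$, the pair $(n_1,n_2)$ is proportional to $(m_1-1,m_2-1)$, and
\eqref{elim} becomes
\[
\log\beta=-\Gamma_1+\frac{m_1-1}{m_2-m_1}(\Gamma_2-\Gamma_1).
\]
Using Lemma \ref{lem:beta}, $m_2-m_1\ge2$ and $\alpha^2>3$, we get
\[
\frac{k-1}{2\alpha^k}<0.6\,\alpha^{2-m_1}\Bigl(1+\frac{m_1-1}2\cdot\frac43\Bigr),
\]
that is, $(k-1)\alpha^{m_1-k-2}<0.8m_1+0.4$. By Bernoulli's inequality, the left
side is at least $(k-1)+(m_1-k-2)=m_1-3$. So $m_1<17$, a contradiction.

\subsection{The first-order terms agree}

We now know that $m_1\le k+1$. Hence $k>220$ in either case, and $n_1=1$ by Lemma
\ref{lem:pell}. Write $n:=n_2$, $s:=m_1-1$ and $M:=m_2-1$. Then
\[
2x_1=2^s,\qquad M=ns,\qquad k<M\le nk,
\]
and the second equation in \eqref{two} says that
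\[
P:=\frac{2F_{M+1}}{2^M}=\frac{2x_n}{(2x_1)^n}.
\]
The first expression is less than $1$. If $\epsilon=-1$, the second is greater
than $1$ by \eqref{recx}. So $\epsilon=1$, and $P$ is a term of both \eqref{uF}
and \eqref{ux}. By \eqref{first}, the numbers
\[
X:=(M-k+1)2^{-k-1}\qquad\text{and}\qquad Y:=n4^{-s}
\]
both lie in $[1-P,(1-P)/P]$. Since $M(M+1)<2^{k+1}$ by \eqref{large}, we have
$1-P\le X<1/(M+1)$. Thus
\begin{equation}\label{P}
\frac{\min\{X,Y\}}{\max\{X,Y\}}\ge P>\frac M{M+1}.
\end{equation}

Put $a:=k+1-2s$. Whatever the sign of $a$, the ratio $Y/X=2^an/(M-k+1)$ is a
quotient of two positive integers, one of which is at most $M$. If they were
different, the smaller divided by the larger would be at most $M/(M+1)$. Hence
$X=Y$, that is,
\begin{equation}\label{key}
2^an=M-k+1=(n-2)s-a+2.
\end{equation}

\subsection{We have $n\le3$}

Assume that $n\ge4$. Since $X=Y$, the lower bound in \eqref{second} for
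\eqref{ux} and the upper bound for \eqref{uF} give
\[
P\,\frac{n(n-3)}2\,4^{-2s}\le P-1+X\le2^{-2k-2}\sum_{i=2}^{M-2k}i.
\]
The left side is positive, so $M\ge2k+2$, and the sum is less than
$(M-2k+1)^2/2$. Dividing by $Y^2/2=X^2/2$, we find
\begin{equation}\label{sq}
P\,\frac{n-3}n<\Bigl(1-\frac k{M-k+1}\Bigr)^2.
\end{equation}
By \eqref{key}, $2^an>M/2$, so $2^a>s/2$. This forces $a\ge1$, since $a\le0$ would
mean $s\ge(k+1)/2>2$. Thus $s\le k/2$ and $k<M-k+1\le(n-1)k/2$. The right side of
\eqref{sq} is therefore at most $(n-3)^2/(n-1)^2$, and
\[
P<\frac{n(n-3)}{(n-1)^2}<\frac n{n+1}\le\frac M{M+1},
\]
contrary to \eqref{P}.

\subsection{The two families}

Recall that $k=2s+a-1$, $m_1=s+1$ and $m_2=ns+1$. If $n=2$, then \eqref{key} reads
$2^{a+1}+a=2$. So $a=0$, and we get (i). If $n=3$, it reads $s=3\cdot2^a+a-2$.
Here $a\ge0$ because $s$ is an integer, and $a=0$ would give $k=1$. So we get
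(ii). This proves Lemma \ref{lem:zero}. \qed

\section{The case $N\ne0$ and $k>220$}\label{sec:nonzero}

Put $\xi:=\log(\delta/(2x_1))/\log2$.

\begin{lem}\label{lem:nonzero}
Suppose that $N\ne0$ and $k>220$. Then $k<10^9$, $n_2<10^{59}$, $m_1\le201$,
$x_1=2^{m_1-2}$, and
\[
|n_2\xi-N|<10^{-8}/n_2.
\]
\end{lem}

\begin{proof}
Again write $n:=n_2$ and $M:=m_2-1$. By Lemma \ref{lem:beta} and \eqref{large},
we have $0<(n-n_1)\chi<4kn/2^k<1/2$. Since $N$ is a nonzero integer, \eqref{chi}
gives
\[
F_{m_1}<10n<2^{k-1}=F_{k+1}.
\]
So $m_1\le k$, $n_1=1$ and $x_1=2^{m_1-2}<10n$. In particular $\delta<20n<2^k$,
and \eqref{mn} gives $M<2nk$.

Since $M\ge k+1$, we get from \eqref{recx}, and from \eqref{first} for the
sequence \eqref{uF}, that
\[
\Bigl|\frac{\delta^n}{2^M}-1\Bigr|\le\frac{M-k+1}{2^{k+1}}+\frac1{2^M}
<\frac{nk}{2^k}<\frac12.
\]
Taking logarithms,
\begin{equation}\label{twolog}
|n\xi-N|\log2=|n\log\delta-M\log2|<2nk/2^k.
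\end{equation}
Together with \eqref{large}, this proves the last assertion.

Assume that $k\ge10^9$. Then $\delta<20n<k^7$ by Lemma \ref{lem:n}. The unit
$\delta$ and the number $2$ are multiplicatively independent, so Theorem
\ref{lmn} applies to \eqref{twolog}, with $H_1=3.5\log k$, $H_2=\log2$ and
$b'<2nk<k^8/10$. It gives
\[
k\log2-8\log k<390\,(3.5\log k)(\log2)(8\log k)^2.
\]
Hence $k<9\cdot10^4(\log k)^3$, which is false for $k\ge10^9$. So $k<10^9$. Then
$n<10^{59}$ and $2^{m_1-2}<10^{60}<2^{200}$.
\end{proof}

\section{The computational part}\label{sec:comp}

\subsection{Three numerical statements}

Below, $\epsilon$ takes both signs, except that $\epsilon=-1$ when $x_1=1$. The
pair $(x_1,\epsilon)$ determines $\delta$, $\xi$ and all the $x_n$.

\begin{itemize}
\item[(C1)] For all integers $q\ge1$ and $p\ne0$,
\begin{align*}
|q\chi-p|&>10^{-8}/q&&\text{if $q<10^{26}$ and $4\le k\le220$},\\
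|q\xi-p|&>10^{-8}/q&&\text{if $q<10^{59}$ and $x_1\in\{1,2,4,\dots,2^{199}\}$}.
\end{align*}
\item[(C2)] Let $4\le k\le220$ and $x_1\in\{F_2,\dots,F_{221}\}$, and put
$\tau:=\log\delta/\log\alpha$. Then some integer $q\ge1$ satisfies
\[
\|q\chi\|-10^{26}\|q\tau\|>10^{-297}q.
\]
\item[(C3)] Let $4\le k\le220$, $n\ge2$ and $x_n=F_m$. Suppose that $m\le221$, or
that $m\le1049$ and $x_1\in\{F_2,\dots,F_{221}\}$. Then $\epsilon=1$ and
$x_1=F_{m_0}$, where the pairs $(1,m_0)$, $(n,m)$ are as in (i) or (ii).
\end{itemize}

\subsection{Deduction of Theorem \ref{main} from (C1)--(C3)}

If $k>220$, then Lemma \ref{lem:nonzero} and (C1) force $N=0$, and Lemma
\ref{lem:zero} applies. So let $k\le220$. Then $n_2<10^{26}$ by Lemma \ref{lem:n}.
If $N\ne0$, then \eqref{lower}, \eqref{chi} and (C1) give
\[
\alpha^{m_1-2}\le F_{m_1}<5\cdot10^8n_2^2<5\cdot10^{60}<\alpha^{220}.
\]
In view of Lemma \ref{lem:zero}, we may thus assume that $m_1\le221$, whatever
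the value of $N$.

Now $x_1=F_{m_0}$ with $2\le m_0\le221$. This is clear if $n_1=1$, and follows
from (C3) otherwise. We use the reduction of Baker and Davenport \cite{BD}, in the
form given by Dujella and Peth\H o \cite{DP}. With $q$ as in (C2), the triangle
inequality and \eqref{gamma} yield
\[
10^{-297}q<\|q\chi\|-n_2\|q\tau\|\le q\,|n_2\tau-(m_2-1)-\chi|<2.5\,q/F_{m_2}.
\]
So $F_{m_2}<2.5\cdot10^{297}<\alpha^{1048}$, and $m_2\le1049$. By (C3),
$\epsilon=1$ and the pairs $(1,m_0)$, $(n_2,m_2)$ are as in (i) or (ii).

It remains to see that $n_1=1$. Otherwise $n_1=2$ and $n_2=3$, and by (C3) the
same $k$ and $m_0$ occur in both families. This is impossible, because $k+3-2m_0$
equals $0$ in (i) and equals $a\ge1$ in (ii). \qed

\subsection{The status of the computations}\label{sub:status}

By Legendre's criterion, (C1) can fail only when $p/q$ is a convergent $p_j/q_j$
whose next partial quotient satisfies $a_{j+1}+2>10^8$. Section 9 of \cite{DL}
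reports the following computations.
\begin{itemize}
\item For $k\le500$, the partial quotients $a_2,\dots,a_{150}$ of $\chi$ are at
most $433576$. For $x_1=2^{m_1-2}$ with $m_1\le376$, those of $\log\delta/\log2$
up to index $299$ are at most $1033566$. These correspond to (C1).
\item For $k\le500$ and $m_1\le221$, the denominator $q=q_{200}$ for $\tau$
satisfies
\[
\|q\chi\|-1.3\cdot10^{28}\|q\tau\|>\frac{3q}{1.92^{1049}\log1.92}.
\]
The right side exceeds $10^{-297}q$, so this corresponds to (C2).
\item For $k\le500$ and $m\le1049$, a search for $x_n=F_m$ with $n\ge2$ finds only
the two families. This contains (C3).
\end{itemize}

Two points in that account need correcting. First, Subsection 9.2 of \cite{DL}
prints $2^{2m_1-2}$ for $x_1^2$, and its stated maximum cannot include the partial
quotient of size about $4^{m_1-1}\log2$ which follows the convergent $m_1-1$. That
convergent corresponds to $p=0$, which (C1) excludes. Secondly, Subsection 9.3
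prints $x_1$ as $2^{m_1-2}$, which equals $F_{m_1}$ only for $m_1\le k+1$. Both
proofs need that computation with $x_1=F_{m_1}$. We cannot tell from the text
whether these are only misprints.

For this reason we include a Python program that tests (C1)--(C3) as stated above.
It has not been run, and we offer it as a means of checking, not as evidence. For
(C3) it uses two consequences of \eqref{recx}: $x_1$ is the integer nearest to
$(2x_n)^{1/n}/2$, and $n<175$ if $x_n\le F_{221}$.

{\footnotesize
\begin{verbatim}
from mpmath import mp, mpf, log, sqrt, nint, root
mp.dps = 400
dist = lambda z: abs(z - nint(z))
signs = lambda x: (-1, 1) if x > 1 else (-1,)
def dens(z, Q):          # denominators q_1, q_2, ... below Q
    r, q = 0, 1
    while True:
        z = 1/(z - int(z)); r, q = q, int(z)*q + r
        if q >= Q: return
        yield q
def C1(z, Q):
    assert all(q*dist(q*z) > 1e-8 for q in dens(abs(z), Q))
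fam = {(2*s-1, 2**(s-1), 1, 2, 2*s+1) for s in range(3, 111)}
fam |= {(6*2**a+3*a-5, 2**(3*2**a+a-3), 1, 3, 9*2**a+3*a-5)
        for a in range(1, 6)}
for j in range(200):
    for e in signs(2**j):
        C1(log(2**j + sqrt(4**j - e), 2) - j - 1, 10**59)
for k in range(4, 221):
    F, al = [0, 1], mpf(2)
    while len(F) < 1050: F.append(sum(F[-k:]))
    for i in range(600): al = 2 - al**(-k)
    chi = log(2*(al - 1)/((k + 1)*al - 2*k), al)
    C1(chi, 10**26)
    for x in F[2:222]:                                 # (C2)
        for e in signs(x):
            tau = log(x + sqrt(x*x - e), al)
            assert any(10**297*(dist(q*chi) - 10**26*dist(q*tau))
                       > q for q in dens(tau, 10**150))
    ind = {y: m for m, y in enumerate(F)}              # (C3)
    with mp.workdps(80):
        X = {int(nint(root(2*y, n)/2))
             for y in F[2:222] for n in range(1, 175)}
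    for x in X:
        for e in signs(x):
            n, v, w = 2, x, 2*x*x - e
            while w <= F[-1]:
                assert w not in ind or (k, x, e, n, ind[w]) in fam
                n, v, w = n + 1, w, 2*x*w - e*v
\end{verbatim}
}

\end{document}
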